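\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[text={425pt,650pt},centering]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Lip}{\operatorname{Lip}}

\begin{document}

\title[A short proof of quantitative ergodicity]
{A short proof of quantitative ergodicity for Hamilton--Jacobi equations in a dynamic random environment}
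\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Hamilton--Jacobi equations; large-time averages; stochastic homogenization; concentration; curve cutting}
\subjclass[2020]{35B27, 35B40, 35F21, 49L25}

\begin{abstract}
Guo, Jing, Tran and Zhang showed that, in a stationary environment with unit range of dependence in time, the large-time averages of solutions to convex Hamilton--Jacobi equations converge with exponent $1/2$. We give a short proof of their theorem that uses neither a regularity theory for the metric problem nor a skeleton argument. It consists of a martingale estimate, a rounding of endpoints, and a doubling inequality. The proof also improves the rate to $(\log t/t)^{1/2}$, with exponential tails.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $u$ solve
\begin{equation}\label{eq:HJ}
\begin{cases}
u_t+H(x,t,Du,\omega)=0 &\text{in }\R^d\times(0,\infty),\\
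u(x,0)=0 &\text{on }\R^d,
\end{cases}
\end{equation}
where $H$ is a convex random Hamiltonian that forgets its past after one unit of time. We give a short proof that $u(x,t)/t$ approaches its deterministic limit at the rate $t^{-1/2}$, up to a logarithm.

\subsection{Motivations}
Equations such as \eqref{eq:HJ} describe randomly growing interfaces without surface tension; see \cite{BK} for the link with the KPZ problem. Qualitative homogenization in space-time ergodic media goes back to \cite{KV,Schwab}. For static media with finite range of dependence, algebraic rates were found in \cite{ACS} by methods from first-passage percolation.

In the dynamic setting, Guo, Jing, Tran and Zhang \cite{GJTZ} obtained the exponent $1/2$ with no mixing assumption in space. Their proof has three stages. A bootstrap gives almost-Lipschitz bounds for optimal curves and for the metric. These bounds control the increments of a martingale in the style of Kesten \cite{Kesten}. The mean of the metric is then compared with its limit by Alexander's method \cite{Alexander97}, which involves extracting and counting skeletons, classifying their increments, and a second bootstrap.

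Another way to compare a subadditive quantity with its limit is to cut an optimal curve into boundedly many pieces and regroup them into two equal halves. Burago \cite{Burago} did this for periodic metrics. Tran and Yu \cite{TY} used it for periodic Hamilton--Jacobi equations, and Nguyen-Tien \cite{NT} treated the space-time periodic case. Closest to our argument is the work of Cooperman \cite[Section 5]{Cooperman} on the G equation in a static random medium. Building on \cite{Alexander90}, he combined curve cutting with concentration and a union bound to show that the mean passage time is nearly superadditive. We follow this route, and show that for \eqref{eq:HJ} it requires no regularity estimates.

\subsection{Settings}
We work in the framework of \cite{GJTZ}. The environment is a random field $\omega=(\omega_{x,t})_{(x,t)\in\R^d\times\R}$ with law $\bP$. Put
\[
\sF_a=\sigma(\omega_{x,t}:x\in\R^d,\ t\le a),\qquad
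\sG_a=\sigma(\omega_{x,t}:x\in\R^d,\ t\ge a),
\]
both completed by the null sets. We assume that
\begin{enumerate}
\item[(i)] $\bP$ is invariant under space-time translations;
\item[(ii)] $\sF_a$ and $\sG_{a+1}$ are independent for every $a\in\R$.
\end{enumerate}
The Hamiltonian has the form $H(x,t,p,\omega)=H(p,\omega_{x,t})$. Its Legendre transform in $p$, written $L(x,t,v)$, is almost surely bounded and uniformly continuous on $\R^d\times\R\times B_R$ for each $R$. Let $\nu_t=\nu(\omega_{\cdot,t})\ge1$ be a measurable stationary process determined by the time slices of $\omega$. The remaining hypotheses involve constants $q,N_1>1$ and $c_0,C_0>0$.
\begin{enumerate}
\item[(A1)] $H$ is convex in $p$.
\item[(A2)] Almost surely, for all $x,v\in\R^d$ and $s,t\in\R$,
\begin{gather}
N_1^{-1}|v|^q-\nu_t\le L(x,t,v)\le N_1|v|^q+\nu_t,\label{eq:growth}\\
|L(x,t,v)-L(x,s,v)|\le\nu_t+\nu_s.\label{eq:osc}
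\end{gather}
\item[(A3)] $\E\exp\bigl(c_0\int_0^1\nu_r\dd r\bigr)\le C_0$.
\end{enumerate}
These hold throughout. In \cite{GJTZ}, a bound on $|L(x,t,v)-L(y,s,w)|$ is assumed, of which \eqref{eq:osc} is the special case $y=x$, $w=v$.

The action of an absolutely continuous curve $\gamma:[s,t]\to\R^d$ and the associated metric are
\begin{gather*}
\cA(\gamma)=\int_s^tL(\gamma(r),r,\dot\gamma(r))\dd r,\\
m(y,s;x,t)=\inf\{\cA(\gamma):\gamma(s)=y,\ \gamma(t)=x\}.
\end{gather*}
The effective Lagrangian and Hamiltonian are
\[
\ol L(v)=\lim_{t\to\infty}\frac{\E\, m(0,0;tv,t)}{t},\qquad
\ol H(p)=\sup_{v\in\R^d}\bigl(p\cdot v-\ol L(v)\bigr).
\]
The existence of the limit is recalled in Section \ref{sec:basic}.

For $g\in\Lip(\R^d)$ and $\ep\in(0,1]$, let $u^\ep$ and $\ol u$ be the solutions of
\[
u^\ep_t+H\bigl(\tfrac x\ep,\tfrac t\ep,Du^\ep,\omega\bigr)=0,\qquad \ol u_t+\ol H(D\ol u)=0
\]
with initial data $g$. As in \cite{GJTZ}, we work with their control representations (see \cite{Tran}):
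\begin{align}
u^\ep(x,t)&=\inf_{y\in\R^d}\Bigl\{g(y)+\ep\, m\bigl(\tfrac y\ep,0;\tfrac x\ep,\tfrac t\ep\bigr)\Bigr\},\label{eq:control}\\
\ol u(x,t)&=\inf_{v\in\R^d}\bigl\{g(x-tv)+t\ol L(v)\bigr\}.\label{eq:HL}
\end{align}
Problem \eqref{eq:HJ} corresponds to $\ep=1$ and $g\equiv0$.

\subsection{Main results}

\begin{thm}\label{thm:main-1}
Let $u$ solve \eqref{eq:HJ}. For every $t\ge2$ there is a random variable $\cX_t>0$ with $\E e^{\cX_t}\le2$ such that, almost surely, for all $R\ge2$,
\begin{equation}\label{eq:main-1}
\sup_{x\in B_R}\Bigl|\frac{u(x,t)}t+\ol H(0)\Bigr|\le C\,\frac{\cX_t+\log t+\log R}{\sqrt{t\log t}}.
\end{equation}
The constant $C$ depends only on $d,q,N_1,c_0,C_0$.
\end{thm}

This contains the main theorem of \cite{GJTZ}, their Theorem 1.1. That theorem states that, for $R\ge2$, $t\ge C$ and all $x\in B_R$,
\begin{equation}\label{eq:GJTZ}
-(\log R)^{5/2}\,\frac{\psi(t)}{\sqrt t}\,\cX''\le\frac{u(x,t)}t+\ol H(0)\le(\log R)^{3/2}\,\frac{\psi(t)}{\sqrt t}\,\cX',
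\end{equation}
where $\psi(t)=\exp\bigl(4c_1(\log\log t)(\log t)^{1/(2\wedge q)}\bigr)$ for a certain $c_1>0$, and
\[
\E\bigl[\exp(c(\cX')^{2/3})+\exp(c(\cX'')^{2/5})\bigr]<C.
\]
The right side of \eqref{eq:main-1} is at most $C(1+\cX_t)(\log R)\sqrt{\log t/t}$, and $\sqrt{\log t}\le\psi(t)$ for large $t$. Hence \eqref{eq:GJTZ} holds with $\cX'=\cX''=C(1+\cX_t)$.

The same proof covers Lipschitz initial data.

\begin{thm}\label{thm:main-2}
Let $g\in\Lip(\R^d)$, $\ep\in(0,1]$ and $t\ge2\ep$. With the same family $(\cX_T)_{T\ge2}$, almost surely, for all $x\in\R^d$,
\begin{equation}\label{eq:main-2}
|u^\ep(x,t)-\ol u(x,t)|\le C\sqrt{\frac{\ep t}{\log(t/\ep)}}\,\Bigl(\cX_{t/\ep}+\log\frac{t+|x|}{\ep}\Bigr).
\end{equation}
In addition, for all $t\ge0$,
\begin{equation}\label{eq:short-time}
\sup_{x\in\R^d}|u^\ep(x,t)-\ol u(x,t)|\le Ct+\ep\int_0^{t/\ep}\nu_r\dd r.
\end{equation}
The constant $C$ depends only on $d,q,N_1,c_0,C_0$ and $\Lip(g)$.
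\end{thm}

Theorem 1.2 of \cite{GJTZ} asserts \eqref{eq:short-time} for $t\le C\ep$. For $t\ge C\ep$ it asserts the bounds \eqref{eq:GJTZ} for $u^\ep-\ol u$, with $\sqrt{\ep t}\,\psi(t/\ep)$ in place of $\psi(t)/\sqrt t$. For $x\in B_R$,
\[
\log\frac{t+|x|}\ep\le\log\frac t\ep+\log R+\log\Bigl(1+\frac1t\Bigr).
\]
So \eqref{eq:main-2} gives those bounds whenever $\log(1+1/t)\le C\psi(t/\ep)$, in particular when $t\ge\sqrt\ep$. For $t<\sqrt\ep$ it gives them with $\log(R/t)$ in place of $\log R$. Some such correction is necessary: Proposition \ref{prop:small-t} shows that the bounds with $\log R$ cannot hold uniformly down to $t=C\ep$. This does not affect \cite[Theorem 1.1]{GJTZ}.

\medskip

Two observations make the regularity theory of \cite{GJTZ} unnecessary here. We neither use nor reprove that theory.

The first concerns the martingale. As in \cite{GJTZ}, we reveal the environment one time slab after another, and compare $m$ with a variable that ignores a given slab. In \cite{GJTZ} that variable is obtained by deleting the slab, which forces the curve to stand still there, so one must know how fast optimal curves move. We overwrite the slab with a copy of the next one. By \eqref{eq:osc}, the action of \emph{every} curve then changes by at most an integral of $\nu$, whatever its speed.

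The second concerns the endpoints. Moving an endpoint to a lattice point at the same time requires a continuity estimate for $m$. Joining it to a lattice point slightly earlier or later requires only a straight segment. We therefore allow a bounded shift in time in all our inequalities. The shift does not accumulate under doubling, and at the end it is absorbed by $\ol u$, which is Lipschitz in time.

Finally, \cite[Conjecture 1]{GJTZ} predicts that the exponent $1/2$ is optimal. Read as a statement about the whole class of environments, this follows from the elementary example in Proposition \ref{prop:sharp}. That example is constant in space, and says nothing about media that also mix in space.

\subsection*{Notations}
Constants $C$ may change from line to line and depend only on $d,q,N_1,c_0,C_0$, unless a subscript or the text indicates more. We write space-time points as $P=(y,s)$ and $Q=(x,t)$. The relation $P\prec Q$ means $s<t$, and then $m(P,Q)=m(y,s;x,t)$. The unit vector in the time direction is $\be=(0,1)\in\R^d\times\R$.

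\subsection*{Organization of the paper}
Section \ref{sec:basic} lists elementary bounds. Section \ref{sec:conc} compares the metric with its mean, and Section \ref{sec:mean} compares the mean with its limit. Section \ref{sec:proof} combines the two. Appendix \ref{app} contains the examples, which are not used in the proofs.

\section{Basic bounds on the metric}\label{sec:basic}

By \eqref{eq:growth}, the action is finite exactly on $W^{1,q}$, and it is continuous there. The infimum defining $m(P,Q)$ may thus be taken over a fixed countable set of curves, which settles measurability. Jensen's inequality and the straight segment give
\begin{equation}\label{eq:m-bounds}
\frac{|x-y|^q}{N_1(t-s)^{q-1}}-\int_s^t\nu_r\dd r\le m(y,s;x,t)\le\frac{N_1|x-y|^q}{(t-s)^{q-1}}+\int_s^t\nu_r\dd r.
\end{equation}
For each $K>0$ we have $N_1^{-1}|v|^q\ge K|v|-C_K$, so every curve on $[0,t]$ satisfies
\begin{equation}\label{eq:length}
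\cA(\gamma)\ge K\int_0^t|\dot\gamma(r)|\dd r-C_Kt-\int_0^t\nu_r\dd r.
\end{equation}
Concatenation gives $m(P,Q)\le m(P,P')+m(P',Q)$ for $P\prec P'\prec Q$.

For $0\prec P$, let
\[
f(P)=\E\, m(0,P).
\]
By stationarity, $\E\, m(P,Q)=f(Q-P)$. Since $\E\nu_0\le C$ by (A3), we get
\begin{equation}\label{eq:subadd}
f(P+Q)\le f(P)+f(Q),\qquad f(z,s)\le N_1|z|^q+Cs\quad\text{for }s\ge1.
\end{equation}
The function $r\mapsto f(rP)$ is subadditive, and $|f(rP)|\le C_P\,r$ by \eqref{eq:m-bounds}. Fekete's lemma yields
\begin{equation}\label{eq:fekete}
\ol m(P):=\lim_{r\to\infty}\frac{f(rP)}r=\inf_{r>0}\frac{f(rP)}r\le f(P).
\end{equation}
Thus $\ol L$ is well defined and $\ol m(x,t)=t\ol L(x/t)$. Being subadditive and $1$-homogeneous, $\ol m$ is convex. Hence $\ol L$ is convex, and $N_1^{-1}|v|^q-C\le\ol L(v)\le N_1|v|^q+C$ by \eqref{eq:m-bounds}.

Comparing with $v=0$, we see that the infimum in \eqref{eq:HL} is attained in a ball $|v|\le K_g$, where $K_g$ depends on $\Lip(g)$ but not on $(x,t)$. For such $v$, the expressions in \eqref{eq:HL} are uniformly Lipschitz in $t$. Therefore
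\begin{equation}\label{eq:ubar-lip}
|\ol u(x,t)-\ol u(x,s)|\le C_{\Lip(g)}\,|t-s|\qquad\text{for }x\in\R^d,\ s,t\ge0.
\end{equation}

\section{Concentration of the metric}\label{sec:conc}

We show that, up to five units of time, $m$ is close to its mean for all pairs of endpoints at once.

\begin{thm}\label{thm:uniform}
For every $T\ge2$ there is a random variable $\cX_T>0$ with $\E e^{\cX_T}\le2$ and the following property. Set
\[
\cE_T(\rho)=\sqrt{\frac T{\log T}}\,\bigl(\cX_T+\log(T+\rho)\bigr).
\]
Almost surely, for all $\rho\ge0$ and all $P\prec Q$ in $\ol B_\rho\times[0,T]$,
\begin{align}
m(P,Q)&\ge f(Q-P+5\be)-C\cE_T(\rho),\label{eq:lower}\\
m(P,Q)&\le f(Q-P-5\be)+C\cE_T(\rho)\qquad\text{if }P+5\be\prec Q,\label{eq:upper}
\end{align}
and moreover
\begin{equation}\label{eq:nu}
\int_0^T\nu_r\dd r\le CT(\cX_T+\log T).
\end{equation}
\end{thm}

Note that $\cE_T(\rho)\ge\sqrt{T\log T}\ge1$. Also, \eqref{eq:nu} and $\log(1+z)\le z$ give, for $K>0$,
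\begin{equation}\label{eq:radius}
\cE_T\Bigl(\rho+K\int_0^T\nu_r\dd r\Bigr)\le C_K\,\cE_T(\rho).
\end{equation}

We begin with a single pair of endpoints.

\begin{lem}\label{lem:conc}
Let $\theta_0=c_0/32$. For $x\in\R^d$ and an integer $n\ge1$, the variable $X=m(0,0;x,n)$ satisfies
\[
\E e^{\theta(X-\E X)}\le e^{C\theta^2n}\qquad\text{for }|\theta|\le\theta_0.
\]
\end{lem}

\begin{proof}
Since $X$ is $\sF_n$-measurable and independent of $\sF_{-1}$,
\[
X-\E X=\sum_{k=-1}^{n-1}\Delta_k,\qquad\Delta_k=\E[X\mid\sF_{k+1}]-\E[X\mid\sF_k].
\]

\noindent{\bf Step 1.} (Overwriting a slab) Define $X_k$ in the same way as $X$, but with $L(z,r,v)$ replaced by $L(z,r+2,v)$ for $k<r<k+2$. By \eqref{eq:osc}, this changes the action of any $W^{1,q}$ curve by at most
\[
\xi_k:=\int_k^{k+4}\nu_r\dd r.
\]
Hence $|X-X_k|\le\xi_k$.

The variable $X_k$ is measurable with respect to $\sF_k\vee\sG_{k+2}$. Any integrable variable with this property has the same conditional expectation given $\sF_{k+1}$ as given $\sF_k$. Indeed, it suffices to check this for $\mathbf 1_{A\cap B}$ with $A\in\sF_k$ and $B\in\sG_{k+2}$, and then both equal $\mathbf 1_A\bP(B)$ by (ii). We may therefore replace $X$ by $X-X_k$ in the definition of $\Delta_k$, which gives
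\begin{equation}\label{eq:increment}
|\Delta_k|\le\E[\xi_k\mid\sF_{k+1}]+\E[\xi_k\mid\sF_k].
\end{equation}

\noindent{\bf Step 2.} (Exponential moments) Let $a=c_0/8$. By H\"older's inequality and (A3), $\E e^{2a\xi_k}\le C_0$. Moreover, $\xi_k$ is independent of $\sF_{k-1}$. From \eqref{eq:increment}, the bound $e^{\alpha+\beta}\le\frac12(e^{2\alpha}+e^{2\beta})$ and Jensen's inequality,
\[
\E\bigl[e^{a|\Delta_k|}\mid\sF_{k-1}\bigr]\le\E\bigl[e^{2a\xi_k}\mid\sF_{k-1}\bigr]\le C_0.
\]
We also have $\E[\Delta_k\mid\sF_{k-1}]=0$. As $e^z\le1+z+z^2e^{|z|}$ and $2|\theta|\le a/2$, it follows that
\[
\E\bigl[e^{2\theta\Delta_k}\mid\sF_{k-1}\bigr]\le1+C\theta^2\le e^{C\theta^2}.
\]
The variables $\Delta_{k-2},\Delta_{k-4},\dots$ are $\sF_{k-1}$-measurable, so this bound can be iterated along even $k$ and along odd $k$. By the Cauchy--Schwarz inequality,
\[
\E e^{\theta(X-\E X)}\le\Bigl(\E\prod_{k\text{ even}}e^{2\theta\Delta_k}\Bigr)^{1/2}\Bigl(\E\prod_{k\text{ odd}}e^{2\theta\Delta_k}\Bigr)^{1/2}\le e^{C\theta^2n}.\qedhere
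\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
{\bf Step 1.} (Lattice points) Let
\[
\Lambda=\Z^d\times\{-1,0,\dots,\lceil T\rceil+1\},\qquad\theta=\theta_0\sqrt{\frac{\log T}T}\le\theta_0,
\]
and define
\[
S=\sum_{\substack{P,Q\in\Lambda\\P\prec Q}}\frac{e^{\theta|m(P,Q)-f(Q-P)|}}{(1+|P|)^{d+2}(1+|Q|)^{d+2}}+\sum_{k=-1}^{\lceil T\rceil}\exp\Bigl(c_0\int_k^{k+1}\nu_r\dd r\Bigr).
\]
By stationarity, Lemma \ref{lem:conc} applied with $\pm\theta$, and (A3),
\[
\E S\le Ce^{C\theta^2T}+CT\le T^C.
\]
Put $\cX_T=\log(1+S/\E S)$. Then $\E e^{\cX_T}=2$ and $\log S\le\cX_T+C\log T$. Each term of $S$ is at most $S$, so
\begin{align}
|m(P,Q)-f(Q-P)|&\le C\cE_T(|P|+|Q|)&&\text{for }P\prec Q\text{ in }\Lambda,\label{eq:lattice}\\
\int_k^{k+1}\nu_r\dd r&\le C(\cX_T+\log T)&&\text{for }k=-1,\dots,\lceil T\rceil.\label{eq:unit}
\end{align}
Summing \eqref{eq:unit} gives \eqref{eq:nu}.

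\medskip
\noindent{\bf Step 2.} (Rounding) Write $\cE=\cE_T(\rho)$. For $P\in\ol B_\rho\times[0,T]$, round each coordinate and set
\[
P^-=\lfloor P\rfloor-\be,\qquad P^+=\lceil P\rceil+\be.
\]
These points lie in $\Lambda$ and have norm at most $C(T+\rho)$, so for such points the error in \eqref{eq:lattice} is at most $C\cE$. Both $P-P^-$ and $P^+-P$ lie in the box $J=[0,1)^d\times[1,2)$. By \eqref{eq:m-bounds} and \eqref{eq:unit},
\begin{equation}\label{eq:connect}
m(P^-,P)\le C\cE,\qquad m(P,P^+)\le C\cE.
\end{equation}

Now let $P\prec Q$ be in $\ol B_\rho\times[0,T]$. Each of the vectors
\[
(Q-P+5\be)-(Q^+-P^-),\qquad(Q^--P^+)-(Q-P-5\be)
\]
equals $5\be$ minus two elements of $J$. Thus both lie in $(-2,0]^d\times(1,3]$, where $f\le C$ by \eqref{eq:subadd}. Using \eqref{eq:subadd}, \eqref{eq:lattice} and \eqref{eq:connect} in turn,
\[
f(Q-P+5\be)\le f(Q^+-P^-)+C\le m(P^-,Q^+)+C\cE\le m(P,Q)+C\cE.
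\]
If $P+5\be\prec Q$, then $P^+\prec Q^-$, and the same facts in the opposite order give
\[
m(P,Q)\le m(P^+,Q^-)+C\cE\le f(Q^--P^+)+C\cE\le f(Q-P-5\be)+C\cE.\qedhere
\]
\end{proof}

\section{The mean of the metric and its ergodic limit}\label{sec:mean}

We know from \eqref{eq:fekete} that $\ol m\le f$. The reverse inequality holds up to a fixed shift in time and an error of order $\sqrt{t\log t}$.

\begin{thm}\label{thm:mean}
Let $b=5(d+2)$ and $K>0$. If $P=(x,t)$ with $t\ge2$ and $|x|\le Kt$, then
\[
f(P+2b\be)\le\ol m(P)+C_K\sqrt{t\log t}.
\]
\end{thm}

We need the cutting lemma of Hobby--Rice \cite{HR} and Burago \cite{Burago}, and we include its known proof (see \cite{Pinkus} and \cite[Lemma 2.1]{TY}). It rests on the Borsuk--Ulam theorem: every continuous odd map from the unit sphere $\mathbb S^n\subset\R^{n+1}$ to $\R^n$ has a zero \cite{Matousek}.

\begin{lem}\label{lem:cut}
Let $\Gamma:[0,T]\to\R^n$ be continuous. There are times $0=t_0<\dots<t_\ell=T$ with $\ell\le n+1$, and a partition of $\{1,\dots,\ell\}$ into two sets $I_+$ and $I_-$, such that
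\[
\sum_{i\in I}\bigl(\Gamma(t_i)-\Gamma(t_{i-1})\bigr)=\frac{\Gamma(T)-\Gamma(0)}2\qquad\text{for }I=I_+\text{ and }I=I_-.
\]
\end{lem}

\begin{proof}
For $z\in\mathbb S^n$ and $0\le i\le n+1$, put $t_i=T(z_1^2+\dots+z_i^2)$. The map
\[
z\mapsto\sum_{i=1}^{n+1}\operatorname{sgn}(z_i)\bigl(\Gamma(t_i)-\Gamma(t_{i-1})\bigr)
\]
is odd. It is continuous because the $i$th increment tends to $0$ as $z_i\to0$. Take a zero of this map, discard the indices with $z_i=0$, and sort the others by the sign of $z_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mean}]
Constants in this proof may depend on $K$.

\medskip
\noindent{\bf Step 1.} (Doubling) We claim that every $P$ as in the statement satisfies
\begin{equation}\label{eq:double}
2f(P+b\be)\le f(2P)+C\sqrt{t\log t}.
\end{equation}
Let $T=2t$, and fix an environment in which the conclusions of Theorem \ref{thm:uniform} hold. Choose $\gamma:[0,T]\to\R^d$ from $0$ to $2x$ with $\cA(\gamma)\le m(0,2P)+1$. By \eqref{eq:m-bounds}, \eqref{eq:length} and $\nu\ge1$, we have $\max|\gamma|\le C\int_0^T\nu_r\dd r$. In view of \eqref{eq:radius}, inequality \eqref{eq:lower} applies with error $C\cE_T(0)$ to any two points of the space-time curve $\Gamma(r)=(\gamma(r),r)$.

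Apply Lemma \ref{lem:cut} to $\Gamma$, with $n=d+1$, and let $D_i=\Gamma(t_i)-\Gamma(t_{i-1})$. For $I=I_\pm$ we have $\sum_{i\in I}D_i=P$. In particular both sets are nonempty, so $|I|\le d+1$ and
\[
P+b\be=\sum_{i\in I}(D_i+5\be)+(b-5|I|)\be,\qquad 5\le b-5|I|\le b.
\]
By \eqref{eq:subadd} and \eqref{eq:lower},
\[
f(P+b\be)\le\sum_{i\in I}f(D_i+5\be)+C\le\sum_{i\in I}m\bigl(\Gamma(t_{i-1}),\Gamma(t_i)\bigr)+C\cE_T(0).
\]
Add these inequalities for $I_+$ and $I_-$. The terms involving $m$ sum to at most $\cA(\gamma)$, so
\[
2f(P+b\be)\le m(0,2P)+C\cE_T(0).
\]
This holds almost surely and no longer involves $\gamma$. Since $\E\cX_T\le\log2$, taking expectations proves \eqref{eq:double}.

\medskip
\noindent{\bf Step 2.} (Summing over scales) For $k\ge0$, let $a_k=2^{-k}f(2^kP+2b\be)$. The point $2^kP+b\be$ satisfies the hypotheses with the same $K$. Applying \eqref{eq:double} to it and dividing by $2^{k+1}$, we get
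\[
a_k\le a_{k+1}+C\,2^{-k/2}\sqrt{k+1}\,\sqrt{t\log t}.
\]
These errors are summable, so $a_0\le a_k+C\sqrt{t\log t}$ for all $k$. By \eqref{eq:subadd}, $a_k\le2^{-k}(f(2^kP)+C)$, and the right side tends to $\ol m(P)$ as $k\to\infty$.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

We take $\cX_T$ from Theorem \ref{thm:uniform}. Constants in this section may depend on $\Lip(g)$.

\begin{proof}[Proof of Theorem \ref{thm:main-2}]
The function $\ep^{-1}g(\ep\,\cdot)$ has the same Lipschitz constant as $g$, and the right side of \eqref{eq:main-2} is $C\ep\,\cE_{t/\ep}(|x|/\ep)$. By scaling \eqref{eq:control} and \eqref{eq:HL}, we may therefore assume $\ep=1$. Write $u=u^1$.

\medskip
\noindent{\bf Step 1.} (Crude bounds) Taking $y=x$ in \eqref{eq:control} gives $u(x,t)\le g(x)+\int_0^t\nu_r\dd r$. On the other hand, \eqref{eq:length} with $K=\Lip(g)+1$ gives, for every $y$,
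\[
g(y)+m(y,0;x,t)\ge g(x)+|x-y|-Ct-\int_0^t\nu_r\dd r.
\]
These two bounds and \eqref{eq:ubar-lip} prove \eqref{eq:short-time}. As $\nu\ge1$, they also show that the infimum in \eqref{eq:control} can be restricted to
\begin{equation}\label{eq:range}
|x-y|\le C\int_0^t\nu_r\dd r.
\end{equation}
We take the constant here to be at least $K_g$.

From now on let $t\ge2$ and $\cE=\cE_t(|x|)$. By \eqref{eq:radius}, for $y$ as in \eqref{eq:range}, Theorem \ref{thm:uniform} with $T=t$ applies to $P=(y,0)$ and $Q=(x,t)$ with error $C\cE$.

\medskip
\noindent{\bf Step 2.} (Lower bound) For $y$ as in \eqref{eq:range}, inequalities \eqref{eq:lower} and \eqref{eq:fekete} give
\[
g(y)+m(y,0;x,t)\ge g(y)+\ol m(x-y,t+5)-C\cE\ge\ol u(x,t+5)-C\cE.
\]
Taking the infimum over $y$ and using \eqref{eq:ubar-lip}, we obtain $u(x,t)\ge\ol u(x,t)-C\cE$.

\medskip
\noindent{\bf Step 3.} (Upper bound) Let $s=t-2b-5$. If $s<2$, then $t\le C$, and $u(x,t)\le\ol u(x,t)+C\cE$ follows from \eqref{eq:short-time} and \eqref{eq:nu}.

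If $s\ge2$, choose $y$ with $|x-y|\le K_gs$ and $\ol u(x,s)=g(y)+\ol m(x-y,s)$. This $y$ satisfies \eqref{eq:range}. By \eqref{eq:upper} and Theorem \ref{thm:mean},
\begin{align*}
u(x,t)\le g(y)+m(y,0;x,t)&\le g(y)+f(x-y,s+2b)+C\cE\\
&\le\ol u(x,s)+C\sqrt{s\log s}+C\cE.
\end{align*}
By \eqref{eq:ubar-lip} and $\cE\ge\sqrt{t\log t}$, the last line is at most $\ol u(x,t)+C\cE$. This proves \eqref{eq:main-2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main-1}]
For $g\equiv0$, formula \eqref{eq:HL} gives $\ol u(x,t)=t\min\ol L=-t\ol H(0)$. Take $\ep=1$ in \eqref{eq:main-2}, divide by $t$, and use $t+R\le tR$.
\end{proof}

\begin{rem}
For Theorem \ref{thm:main-1} alone, even Lemma \ref{lem:cut} can be omitted. Let $\phi(t)=\inf_xf(x,t)$; by \eqref{eq:m-bounds}, only $|x|\le Ct$ matters in this infimum. In the proof of Theorem \ref{thm:mean}, cut the curve just once, at time $t$. Step 1 then gives $2\phi(t+5)\le\phi(2t)+C\sqrt{t\log t}$, and Step 2 gives
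\[
\phi(t+10)\le-t\ol H(0)+C\sqrt{t\log t}.
\]
When $g\equiv0$, this replaces Theorem \ref{thm:mean} in Step 3 above, with $x-y$ chosen nearly optimal for $\phi(t-5)$.
\end{rem}

\appendix
\section{Two examples}\label{app}

Let $\Pi$ be a Poisson process of unit intensity in $\R^n$, and let
\[
V(z)=\min\{\operatorname{dist}(z,\Pi),1/4\}.
\]
This field is stationary and $1$-Lipschitz, and has range of dependence $1/2$. We take either $n=1$ and $\omega_{x,t}=V(t)$, or $n=d+1$ and $\omega_{x,t}=V(x,t)$. In both cases let
\[
H=\tfrac12|p|^2-\omega_{x,t},\qquad L=\tfrac12|v|^2+\omega_{x,t},\qquad g\equiv0.
\]
The hypotheses of this paper and those of \cite{GJTZ} hold with $q=N_1=2$ and $\nu\equiv1$.

The first example shows that the rate in Theorem \ref{thm:main-1} cannot be improved by more than the factor $\sqrt{\log t}$.

\begin{prop}\label{prop:sharp}
If $\omega_{x,t}=V(t)$, there is $c>0$ such that
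\[
\E\Bigl|\frac{u(0,t)}t+\ol H(0)\Bigr|^2\ge\frac ct\qquad\text{for all }t\ge1.
\]
\end{prop}

\begin{proof}
Here $u(0,t)=\int_0^tV(r)\dd r$ and $\ol H(0)=-\E V(0)$. The left side thus equals $t^{-2}\int_0^t\int_0^t\kappa(r-s)\dd r\dd s$, where $\kappa$ is the covariance function of $V$. For $0\le\alpha<1/4$, the event $\{V(r)>\alpha\}$ says that a certain interval contains no point of $\Pi$. Any two such events are nonnegatively correlated, because $e^{-|I\cup I'|}\ge e^{-|I|}e^{-|I'|}$. Hence $\kappa\ge0$. Since $\kappa$ is continuous and $\kappa(0)>0$, the claim follows.
\end{proof}

The second example explains why the factor $\log R$ must be modified for very small $t$.

\begin{prop}\label{prop:small-t}
If $\omega_{x,t}=V(x,t)$, there is no constant $C$ such that
\[
\E\sup_{x\in B_2}|u^\ep(x,t)-\ol u(x,t)|\le C\sqrt{\ep t}\,\psi(t/\ep)\qquad\text{for all }\ep\in(0,1),\ t\ge C\ep.
\]
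\end{prop}

\begin{proof}
Fix $T,\delta>0$, and let $u$ solve \eqref{eq:HJ}. If $V\le\delta$ on $\{x\}\times[0,T]$, the constant curve gives $u(x,T)\le\delta T$. If $V=1/4$ on $B_T(x)\times[0,T]$, then $u(x,T)\ge T/4$, since a curve ending at $x$ either stays in $B_T(x)$ or has $\frac12\int_0^T|\dot\gamma|^2\ge T/2$.

Each of these two conditions has positive probability, and it is independent at points $x$ that are far enough apart. So, almost surely, each holds for some $x$. Letting $\delta\to0$, we find that $u(\cdot,T)$ has oscillation at least $T/4$ over $\R^d$.

Now take $t=\ep T$. By scaling and monotone convergence,
\[
\lim_{\ep\to0}\frac1\ep\,\E\sup_{x\in B_2}|u^\ep(x,\ep T)-\ol u(x,\ep T)|=\E\sup_{x\in\R^d}|u(x,T)+T\ol H(0)|\ge\frac T8.
\]
The bound in the statement would force $T/8\le C\sqrt T\,\psi(T)$ for all large $T$. This is false, because $\psi(T)=T^{o(1)}$.
\end{proof}

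\begin{thebibliography}{99}

\bibitem{Alexander90}
K.~S. Alexander, \emph{Lower bounds on the connectivity function in all directions for Bernoulli percolation in two and three dimensions}, Ann. Probab. 18 (1990), 1547--1562.

\bibitem{Alexander97}
K.~S. Alexander, \emph{Approximation of subadditive functions and convergence rates in limiting-shape results}, Ann. Probab. 25 (1997), 30--55.

\bibitem{ACS}
S.~N. Armstrong, P. Cardaliaguet and P.~E. Souganidis, \emph{Error estimates and convergence rates for the stochastic homogenization of Hamilton--Jacobi equations}, J. Amer. Math. Soc. 27 (2014), 479--540.

\bibitem{BK}
Y. Bakhtin and K. Khanin, \emph{On global solutions of the random Hamilton--Jacobi equations and the KPZ problem}, Nonlinearity 31 (2018), R93--R121.

\bibitem{Burago}
D. Burago, \emph{Periodic metrics}, Adv. Soviet Math. 9 (1992), 205--210.

\bibitem{Cooperman}
W. Cooperman, \emph{On the random G equation with nonzero divergence}, arXiv:2204.04124.

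\bibitem{GJTZ}
X. Guo, W. Jing, H.~V. Tran and Y.~P. Zhang, \emph{Quantification of ergodicity for Hamilton--Jacobi equations in a dynamic random environment}, arXiv preprint, April 2026.

\bibitem{HR}
C.~R. Hobby and J.~R. Rice, \emph{A moment problem in $L_1$ approximation}, Proc. Amer. Math. Soc. 16 (1965), 665--670.

\bibitem{Kesten}
H. Kesten, \emph{On the speed of convergence in first-passage percolation}, Ann. Appl. Probab. 3 (1993), 296--338.

\bibitem{KV}
E. Kosygina and S.~R.~S. Varadhan, \emph{Homogenization of Hamilton--Jacobi--Bellman equations with respect to time-space shifts in a stationary ergodic medium}, Comm. Pure Appl. Math. 61 (2008), 816--847.

\bibitem{Matousek}
J. Matou\v{s}ek, \emph{Using the Borsuk--Ulam Theorem}, Universitext, Springer, 2003.

\bibitem{NT}
H. Nguyen-Tien, \emph{Optimal convergence rate for homogenization of convex Hamilton--Jacobi equations in the periodic spatial-temporal environment}, arXiv:2212.14782.

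\bibitem{Pinkus}
A. Pinkus, \emph{A simple proof of the Hobby--Rice theorem}, Proc. Amer. Math. Soc. 60 (1976), 82--84.

\bibitem{Schwab}
R.~W. Schwab, \emph{Stochastic homogenization of Hamilton--Jacobi equations in stationary ergodic spatio-temporal media}, Indiana Univ. Math. J. 58 (2009), 537--581.

\bibitem{Tran}
H.~V. Tran, \emph{Hamilton--Jacobi Equations: Theory and Applications}, Graduate Studies in Mathematics 213, American Mathematical Society, 2021.

\bibitem{TY}
H.~V. Tran and Y. Yu, \emph{Optimal convergence rate for periodic homogenization of convex Hamilton--Jacobi equations}, arXiv:2112.06896.

\end{thebibliography}

\end{document}
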